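\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\KM}{{\mathbb K}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\EE}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The equidistant Lyapunov spectrum of disordered wires\\
from two symmetries of the isotropic frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"omer and Schulz-Baldes showed that the random phase property determines the
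Lyapunov exponents of the elliptic channels of a weakly disordered wire, and that
these exponents are equally spaced to leading order. A short proof of their theorem
is given. It uses Parseval's identity and two symmetries of the random frame: one may
change the phase of a single frame vector, and one may mix two frame vectors. No
moment of the Haar measure is computed. The orthogonal, unitary and symplectic classes
are covered by the same calculation, for any number of hyperbolic channels. For
bounded disorder we also derive the second order expansion which the theorem takes as
its starting point.
\end{abstract}

\section{Introduction}

Waves in a disordered wire with $L$ channels are propagated by a product of random
transfer matrices. These are hermitian symplectic matrices over $\KM=\RM$, $\CM$ or
$\HM$, according to whether the wire is in the orthogonal, unitary or symplectic
class. The product has Lyapunov exponents $\gamma_1\geq\ldots\geq\gamma_L\geq 0$, and
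$1/\gamma_L$ is the localization length. Without disorder, $L_e$ of the channels are
elliptic (open) and their exponents vanish. Disorder of strength $\lambda$ lifts these
exponents to order $\lambda^2$, with coefficients that depend on the stationary
distribution of an orthonormal frame carried along by the product.

\vspace{.1cm}

The {\it random phase property} (RPP) of R\"omer and Schulz-Baldes \cite{RS} is the
hypothesis that the elliptic part of this frame is Haar distributed in the limit
$\lambda\to 0$. Their main theorem \cite[Theorem~1]{RS} deduces from it that, for
every elliptic channel $p$,
\begin{equation}
\label{eq-intro}
\gamma_p\;=\;\frac{\lambda^2\,\sigma^2}{4L_e}\;
\frac{1+\beta(L-p)}{2+\beta(L_e-1)}\;+\;\Oo(\lambda^3)\;,
\qquad \beta=\dim_\RM\KM\;,
\end{equation}
where $\sigma^2$ is an explicit variance of the perturbation. The same dependence on
$p$ and $\beta$ is familiar from the DMPK theory \cite{Dor,MPK,Ben}. Equal spacing is
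also known for isotropic matrix diffusions \cite{New}, for random diffeomorphisms
close to rotations \cite{DK} and for the Wegner $L$-orbital model \cite{SS}, and it
appears in the high energy limit of a recently solved white noise model \cite{Gra}. A
feature of \eqref{eq-intro} is that the distribution of the transfer matrices need not
be isotropic.

\vspace{.1cm}

The proof in \cite{RS} expresses the frame through two unitary matrices. A quartic
average then splits into sixteen terms, six of which have to be evaluated with trace
formulas derived from the moments of the Haar measure. This is done for each of the
three fields, for diagonal and off-diagonal matrix elements, and a further calculation
deals with the hyperbolic (closed) channels. Ludwig, Schulz-Baldes and Stolz
\cite{LSS} extended the result to all ten symmetry classes when there are no
hyperbolic channels. They also proceed class by class from formulas for the Haar
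moments.

\vspace{.1cm}

Here we work with the matrix of the self-adjoint part of the perturbation in the basis
given by the frame. The symmetries of the frame force its elliptic diagonal entries to
have a common mean square $m$, and each of the $\beta$ real components of an elliptic
off-diagonal entry to have mean square $m/2$. By Parseval's identity, all channels
$q<p$ drop out of $\gamma_p$, and this includes the hyperbolic ones. What remains is
one diagonal entry and $L-p$ off-diagonal ones, each of the latter counted twice. This
is the numerator in \eqref{eq-intro}. Summing over all elliptic entries determines $m$
and gives the denominator.

\vspace{.1cm}

The ingredients have precedents. Obtaining averages from invariance under plane
rotations and a normalization is a classical device, developed systematically for
monomials on the unitary group by Aubert and Lam \cite{AL}. We apply it directly to
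the matrix elements of the perturbation. The completion of an isotropic frame to an
orthonormal basis, and the resulting cancellation for the bottom exponent in the real
case, are in the work of Schulz-Baldes \cite{SB}, as is the idea of separating
hyperbolic from elliptic channels perturbatively.

\vspace{.1cm}

Let us be precise about what is proved. As in \cite{RS}, the RPP is an assumption.
Theorem~\ref{theo-main} is the theorem of \cite{RS} in full, and its proof consists of
Lemma~\ref{lem-sym} and Section~\ref{sec-lyap}. Like the original, it assumes a second
order expansion of the exponents. Section~\ref{sec-cocycle} and the appendix show in
addition that this expansion holds automatically if the disorder is bounded.

\section{Isotropic frames and Lyapunov exponents}
\label{sec-frames}

The set-up is that of \cite{RS}. Scalars multiply vectors from the right. A quaternion
matrix is identified with a complex matrix $A$ of twice the size obeying
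$I^*\overline{A}I=A$, where $I$ is block diagonal with blocks
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\Tr$ then denotes
half of the complex trace. Thus, for all three fields, the trace of a self-adjoint $A$
is the sum of the real numbers $v^*Av$ over an orthonormal basis.

\vspace{.1cm}

Let $\Jj=\left(\begin{smallmatrix}0&-\one\\ \one&0\end{smallmatrix}\right)$ with blocks
of size $L$. The transfer matrices satisfy $\Tt^*\Jj\Tt=\Jj$ and are independent copies
of
$$
\Tt\;=\;\Rr\,e^{\lambda\Pp}\;,
\qquad
\Rr\;=\;
\begin{pmatrix}\kappa&0\\0&(\kappa^*)^{-1}\end{pmatrix}
\begin{pmatrix}\cos\eta&-\sin\eta\\ \sin\eta&\cos\eta\end{pmatrix}\;,
$$
where $\kappa$ and $\eta$ are fixed diagonal matrices over $\KM$ and $\RM$. The indices
$q\leq L_h$ are called hyperbolic and have $|\kappa_q|>1$ and $\eta_q=0$. The other
$L_e=L-L_h$ indices are called elliptic and have $\kappa_q=1$. The $|\kappa_q|$ are
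arranged in decreasing order. We write $\pi_h$ and $\pi_e$ for the corresponding
coordinate projections in $\KM^L$ and set $\Pi_e=\diag(\pi_e,\pi_e)$, which commutes
with $\Jj$. The random matrix $\Pp$ is centered, has a finite second moment and
satisfies $\Pp^*\Jj+\Jj\Pp=0$. With $\Bb=\Pp+\Pp^*$, this relation gives
\begin{equation}
\label{eq-odd}
\Jj^*\Pp\Jj=-\Pp^*\;,\qquad
\Jj^*\Bb=\Bb\Jj\;,\qquad
\Jj^*[\Pp^*,\Pp]\Jj=-[\Pp^*,\Pp]\;.
\end{equation}

An isotropic frame is a $2L\times L$ matrix $\Phi=(\phi_1,\ldots,\phi_L)$ over $\KM$
with $\Phi^*\Phi=\one$ and $\Phi^*\Jj\Phi=0$. Equivalently,
\begin{equation}
\label{eq-basis}
\phi_1,\ldots,\phi_L,\,\Jj\phi_1,\ldots,\Jj\phi_L
\quad\mbox{is an orthonormal basis of }\KM^{2L}\;.
\end{equation}
The flag of $\Phi$ is its class modulo multiplication of the columns by unit scalars.
Gram--Schmidt orthonormalization gives a unique factorization
$\Tt\Phi=(\Tt\cdot\Phi)\,S$ into an isotropic frame $\Tt\cdot\Phi$ and an upper
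triangular $S$ with positive diagonal. This defines an action on frames and on flags.
By uniqueness, $g_p(\Tt,\Phi)=\log S_{p,p}$ is an additive cocycle, so that
\begin{equation}
\label{eq-cocycle}
g_p(\Tt,\Phi)\;=\;g_p(\Rr,e^{\lambda\Pp}\cdot\Phi)\,+\,g_p(e^{\lambda\Pp},\Phi)\;.
\end{equation}
The Lyapunov exponent $\gamma_p$ is the ergodic mean of $g_p(\Tt_n,\Phi_{n-1})$ along
the Markov chain $\Phi_n=\Tt_n\cdot\Phi_{n-1}$. When the chain has a unique invariant
probability measure $\nu_\lambda$ on the flags, the ergodic theorem therefore gives
$\gamma_p=\EE\,g_p(\Tt,\Phi)$. Here $\EE$ averages over $\Pp$ and over an independent
$\Phi$ whose flag has law $\nu_\lambda$.

\section{Two symmetries implied by the random phase property}
\label{sec-RPP}

A matrix $\Phi=\binom{a}{b}$ over $\KM$ is an isotropic frame if and only if the
complex matrices
$$
U\;=\;a-\imath\, b\;,\qquad V\;=\;a+\imath\, b
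$$
are unitary. One has $V=\overline{U}$ for $\KM=\RM$ and $V=I^*\overline{U}I$ for
$\KM=\HM$. Conditions (R1) to (R4) of \cite{RS} describe the following law $\nu_0$ on
the frames:
$$
U=\diag(\one,U_e)\;,\qquad V=\diag(\one,V_e)\;,
$$
where the blocks correspond to the hyperbolic and elliptic indices, $U_e$ is Haar
distributed on ${\rm U}(L_e)$ (on ${\rm U}(2L_e)$ if $\KM=\HM$), and $V_e$ is an
independent copy of $U_e$ if $\KM=\CM$. We write $\langle\,\cdot\,\rangle$ for the
average over $\Pp$ and an independent $\Phi$ of law $\nu_0$.

\vspace{.2cm}

\noindent {\bf Random Phase Property.} {\sl For small $\lambda>0$ the invariant measure
$\nu_\lambda$ is unique, and $\EE f=\langle f\rangle+\Oo(\lambda)$ for every polynomial
$f$ in the real coordinates of $\Phi$ which depends only on the flag.}

\vspace{.2cm}

This asks for slightly less than \cite{RS}, where the error is $\Oo(\lambda^2)$. The
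next lemma is all that will be used about $\nu_0$.

\begin{lemma}
\label{lem-sym}
Under $\nu_0$, the vectors $\phi_p,\Jj\phi_p$ with elliptic $p$ form an orthonormal
basis of the range of $\Pi_e$. Moreover, $\nu_0$ is invariant under the following maps:

\vspace{.1cm}

\noindent {\rm (S1)} $\phi_p\mapsto e^{\theta\Jj}\phi_p
=\cos(\theta)\,\phi_p+\sin(\theta)\,\Jj\phi_p$ for one elliptic $p$, the other columns
being fixed;

\vspace{.1cm}

\noindent {\rm (S2)} $\Phi\mapsto\Phi\,\diag(\one,M)$ for a unitary $L_e\times L_e$
matrix $M$ over $\KM$.
\end{lemma}

\noindent {\bf Proof.} The first claim follows from \eqref{eq-basis} because $U$ and $V$
are block diagonal. The map (S1) multiplies the $p$th column of $U$ by
$e^{-\imath\theta}$ and that of $V$ by $e^{\imath\theta}$ (the $p$th pair of complex
columns if $\KM=\HM$). The map (S2) sends $(U_e,V_e)$ to $(U_eM,V_eM)$. Both keep the
entries of $\Phi$ in $\KM$, and both act on $U_e$ and $V_e$ by right translations,
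which preserve the Haar measure.
\hfill $\Box$

\section{Second order expansion of the cocycles}
\label{sec-cocycle}

Let us set $\Aa=2\Pp^*\Pp+\Pp^2+(\Pp^*)^2$ and
\begin{equation}
\label{eq-F}
F_p\;=\;\phi_p^*\Aa\phi_p\,-\,|\phi_p^*\Bb\phi_p|^2
\,-\,2\sum_{q<p}|\phi_q^*\Bb\phi_p|^2\;.
\end{equation}
In this notation, the expansion assumed in \cite[Theorem~1]{RS} reads
\begin{equation}
\label{eq-start}
\gamma_p\;=\;\frac{\lambda^2}{4}\;\EE\,F_p\;+\;\Oo(\lambda^3)\;,\qquad p>L_h\;.
\end{equation}
A reader who grants \eqref{eq-start} may pass to Section~\ref{sec-lyap}. Its origin is
the following formula \cite[Proposition~2]{RS}, which we prove with a Schur complement.

\begin{proposi}
\label{prop-expand}
If $\epsilon=\lambda\|\Pp\|\leq\frac{1}{10}$, then, with an absolute constant in the
error term,
$$
g_p(e^{\lambda\Pp},\Phi)\;=\;\frac{\lambda}{2}\,\phi_p^*\Bb\phi_p
\,+\,\frac{\lambda^2}{4}\,F_p\,+\,\Oo(\epsilon^3)\;.
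$$
\end{proposi}

\noindent {\bf Proof.} One has $S^*S=\Phi^*e^{\lambda\Pp^*}e^{\lambda\Pp}\Phi=\one+D$
with $\|D\|\leq e^{2\epsilon}-1\leq\frac14$ and
$D=\lambda\,\Phi^*\Bb\Phi+\frac{\lambda^2}{2}\,\Phi^*\Aa\Phi+\Oo(\epsilon^3)$. Let $S'$
and $D'$ be the upper left blocks of size $p-1$, and let $s=(S_{q,p})_{q<p}$ and
$v=(D_{q,p})_{q<p}$. Since $S$ is triangular, $(S')^*S'=\one+D'$ and $(S')^*s=v$, and
$$
S_{p,p}^2\;=\;1+D_{p,p}-\|s\|^2\;=\;1+D_{p,p}-v^*(\one+D')^{-1}v\;.
$$
Taking logarithms gives $2g_p=D_{p,p}-\frac12D_{p,p}^2-\|v\|^2+\Oo(\epsilon^3)$. Now
insert the expansion of $D$.
\hfill $\Box$

\vspace{.2cm}

Suppose that $\Pp$ is bounded. As it is centered, the second summand in
\eqref{eq-cocycle} then averages to the right hand side of \eqref{eq-start}. The first
summand vanishes if $L_h=0$, because $\Rr$ is then unitary. If $L_h>0$ and the RPP
holds, its average is $\Oo(\lambda^3)$ by Proposition~\ref{prop-hyp} in the appendix.
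Hence, for bounded $\Pp$, the RPP implies \eqref{eq-start}.

\section{Equidistance of the Lyapunov exponents}
\label{sec-lyap}

\begin{theo}[\cite{RS}]
\label{theo-main}
Let $p>L_h$ and assume the {\rm RPP} and \eqref{eq-start}. Then, with $\beta=1,2,4$ for
$\KM=\RM,\CM,\HM$ respectively,
$$
\gamma_p\;=\;
\frac{\lambda^2}{4L_e\bigl(L_e-1+\frac{2}{\beta}\bigr)}
\left(L-p+\frac{1}{\beta}\right)
\EE\,\Tr[\Pi_e(\Pp^*+\Pp)\Pi_e\Pp\Pi_e]
\;+\;\Oo(\lambda^3)\;.
$$
\end{theo}

This is \eqref{eq-intro}, with $\sigma^2$ denoting the expected trace. The proof is
based on three relations between the mean squares
$$
m_{q,p}\;=\;\bigl\langle\,|\phi_q^*\Bb\phi_p|^2\,\bigr\rangle\;,
\qquad m\;=\;m_{L,L}\;.
$$

\begin{lemma}
\label{lem-squares}
Let $p$ be elliptic. Then:

\vspace{.1cm}

\noindent {\rm (i)} $\bigl\langle\,|(\Jj\phi_q)^*\Bb\phi_p|^2\,\bigr\rangle=m_{q,p}$ for
all $q=1,\ldots,L$.

\vspace{.1cm}

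\noindent {\rm (ii)} $m_{p,p}=m$, and $m_{q,p}=\frac{\beta}{2}\,m$ for elliptic
$q\neq p$.

\vspace{.1cm}

\noindent {\rm (iii)} $\sigma^2=L_e\,\bigl(2+\beta(L_e-1)\bigr)\,m$.
\end{lemma}

\noindent {\bf Proof.} (i) By \eqref{eq-odd},
$(e^{\theta\Jj})^*\Bb=\Bb e^{\theta\Jj}$. Hence (S1) turns $\phi_q^*\Bb\phi_p$ into
$\phi_q^*\Bb e^{\theta\Jj}\phi_p$ if $q\neq p$, and into
$\phi_p^*\Bb e^{2\theta\Jj}\phi_p$ if $q=p$. For $\theta=\frac{\pi}{2}$ and
$\theta=\frac{\pi}{4}$ respectively, this equals
$\phi_q^*\Bb\Jj\phi_p=(\Jj\phi_q)^*\Bb\phi_p$.

\vspace{.1cm}

(ii) The real numbers $d_p=\phi_p^*\Bb\phi_p$ satisfy $\langle d_p^2\rangle=m$, since
(S2) allows us to permute the elliptic columns. The map $\phi_p\mapsto\Jj\phi_p$
reverses the sign of $d_p$ and fixes $d_q$. Thus $\langle d_pd_q\rangle=0$ and
$\langle(d_p-d_q)^2\rangle=2m$. For $u\in\KM$ with $|u|=1$, the substitution
$$
(\phi_p,\phi_q)\;\mapsto\;\tfrac{1}{\sqrt2}\,(\phi_p+\phi_qu\,,\,\phi_p-\phi_qu)
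$$
is of type (S2) and turns $d_p-d_q$ into $2\re(u^*\phi_q^*\Bb\phi_p)$. Letting $u$ run
through the standard real basis of $\KM$, we find that each of the $\beta$ real
components of $\phi_q^*\Bb\phi_p$ has mean square $m/2$.

\vspace{.1cm}

(iii) Let $\Pp_e=\Pi_e\Pp\Pi_e$ and $\Bb_e=\Pi_e\Bb\Pi_e$. By \eqref{eq-odd},
$\Tr[\Pp_e^2]=\Tr[(\Pp_e^*)^2]$, so that $\sigma^2=\frac12\langle\Tr[\Bb_e^2]\rangle$.
We evaluate this trace in the basis of Lemma~\ref{lem-sym}. Using
$\|\Bb_e\Jj\phi_p\|=\|\Bb_e\phi_p\|$, then Parseval's identity with (i), and finally
(ii),
$$
\sigma^2\;=\;\sum_{p>L_h}\bigl\langle\|\Bb_e\phi_p\|^2\bigr\rangle
\;=\;2\sum_{p,q>L_h}m_{q,p}
\;=\;2L_e\,m+\beta L_e(L_e-1)\,m\;,
$$
as claimed.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-main}.} The average of $F_p$ over $\Pp$ is a
polynomial in $\Phi$ which depends only on the flag. Hence the RPP and \eqref{eq-start}
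give $\gamma_p=\frac{\lambda^2}{4}\langle F_p\rangle+\Oo(\lambda^3)$. Now
$\Aa=\Bb^2+[\Pp^*,\Pp]$. By \eqref{eq-odd}, the term $\phi_p^*[\Pp^*,\Pp]\phi_p$ changes
sign under $\phi_p\mapsto\Jj\phi_p$, so its average vanishes. Parseval's identity in the
basis \eqref{eq-basis} and Lemma~\ref{lem-squares}(i) therefore show
$$
\langle\phi_p^*\Aa\phi_p\rangle\;=\;\bigl\langle\|\Bb\phi_p\|^2\bigr\rangle
\;=\;2\sum_{q=1}^Lm_{q,p}\;.
$$
When this is inserted into \eqref{eq-F}, the terms with $q<p$ cancel. Only elliptic
indices are left, and Lemma~\ref{lem-squares}(ii) and (iii) yield
$$
\langle F_p\rangle\;=\;m_{p,p}+2\sum_{q>p}m_{q,p}
\;=\;\bigl(1+\beta(L-p)\bigr)\,m
\;=\;\frac{\sigma^2}{L_e}\;\frac{1+\beta(L-p)}{2+\beta(L_e-1)}\;.
$$
This is the stated formula.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark.} The values of the hyperbolic blocks of $U$ and $V$ were never
used. The proof is unchanged if these blocks have any law independent of the elliptic
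ones. To check the constant, take $L=L_e=1$ and
$\Pp=\left(\begin{smallmatrix}0&0\\w&0\end{smallmatrix}\right)$ with real $w$. Then the
theorem gives $\gamma_1=\frac{\lambda^2}{8}\,\EE\,w^2+\Oo(\lambda^3)$, the classical
one-dimensional formula \cite{PF}.

\section*{Appendix: Contribution of the hyperbolic factor}

For the first summand in \eqref{eq-cocycle}, the paper \cite{RS} refers to the methods
of \cite{SB}. We give a direct argument, which is not needed for
Theorem~\ref{theo-main} as stated. The term turns out to be controlled by (S1) as well.

\begin{proposi}
\label{prop-hyp}
Let $\Pp$ be bounded and $p>L_h>0$, and assume the {\rm RPP}. Then
$\EE\,g_p(\Rr,e^{\lambda\Pp}\cdot\Phi)=\Oo(\lambda^3)$.
\end{proposi}

\noindent {\bf Proof.} Set $\Pi_+=\diag(\pi_h,0)$ and $\Pi_-=\diag(0,\pi_h)$. The
projections $\Pi_+,\Pi_-,\Pi_e$ add up to $\one$ and commute with $\Rr$, which is
unitary on the range of $\Pi_e$. Let $\Psi=e^{\lambda\Pp}\cdot\Phi$ and
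$\Psi'=\Rr\cdot\Psi$, and let $\phi,\psi,\psi'$ be the $p$th columns of
$\Phi,\Psi,\Psi'$. The pointwise estimates below hold almost surely, with constants
depending only on $\Rr$ and the bound on $\Pp$.

\vspace{.1cm}

{\it Step 1: position of the frames.} Let $r=|\kappa_{L_h}|^{-1}<1$, and choose a
deterministic $\delta=\Oo(\lambda)$ with $\|e^{\lambda\Pp}-\one\|\leq\delta$. Consider
the cones $C_t=\{v:\|(\one-\Pi_+)v\|\leq t\,\|\Pi_+v\|\}$. Then
$\Rr\,C_t\subset C_{rt}$ and, for $t\leq 1$ and $\delta<\frac12$,
$$
e^{\lambda\Pp}C_t\;\subset\;C_{(t+2\delta)/(1-2\delta)}\;.
$$
For $t=4\delta/(1-r)$ and $\lambda$ so small that $t\leq1$, it follows that
$\Tt C_t\subset C_t$. The flags whose first $L_h$ vectors span a subspace of $C_t$ thus
form a non-empty compact invariant set. This set carries an invariant probability
measure, which is $\nu_\lambda$ by uniqueness. Consequently, for each of
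$\Phi,\Psi,\Psi'$, the orthogonal projection onto the span of the hyperbolic columns is
$\Pi_++\Oo(\lambda)$. The elliptic columns are orthogonal to this span and to its image
under $\Jj$, so their $\Pi_\pm$-components are $\Oo(\lambda)$. In particular,
$\Pi_-\Psi$ and $\Pi_-\Psi'$ are $\Oo(\lambda)$.

\vspace{.1cm}

{\it Step 2: the factor $\Rr$.} Write $\Rr\Psi=\Psi'S$ with
$S=\left(\begin{smallmatrix}S_h&X\\0&S_e\end{smallmatrix}\right)$. Since
$S^*S=\one+\Psi^*(\Rr^*\Rr-\one)\Psi$ and $(\Rr^*\Rr-\one)\Pi_e=0$, Step~1 gives
$S_h^*X=\Oo(\lambda)$ and $X^*X+S_e^*S_e=\one+\Oo(\lambda^2)$. As
$\|S_h^{-1}\|\leq\|\Rr^{-1}\|$ and the Cholesky factorization is smooth, we get
$X=\Oo(\lambda)$ and $S_e=\one+\Oo(\lambda^2)$. Now consider
$$
y\;=\;\Rr\psi-\psi'\;,\qquad
x\;=\;\Rr^*\psi'-\psi\;=\;(\Rr^*\Rr-\one)\psi-\Rr^*y\;.
$$
The vector $y$ is the $p$th column of $\Psi'(S-\one)$. Hence $y=\Oo(\lambda)$ and
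$x=\Oo(\lambda)$. Also $\Pi_ey=\Oo(\lambda^2)$, because the hyperbolic columns of $\Psi'$
have $\Pi_e$-components $\Oo(\lambda)$. Moreover, $y$ lies in the range of $\Psi'$, and
$x$ is orthogonal to the hyperbolic columns of $\Psi$ because $S$ is triangular. By
Step~1, these two facts imply
\begin{equation}
\label{eq-xy}
\Pi_-y\;=\;\Oo(\lambda^2)\;,\qquad\Pi_+x\;=\;\Oo(\lambda^2)\;.
\end{equation}
We split the real number $S_{p,p}=(\psi')^*\Rr\psi$ according to the three projections.
Using \eqref{eq-xy} for $\Pi_\pm$ and polarization for $\Pi_e$,
$$
2S_{p,p}\;=\;2\|\Pi_+\psi\|^2+2\|\Pi_-\psi'\|^2
+\|\Pi_e\psi\|^2+\|\Pi_e\psi'\|^2-\|\Pi_ey\|^2+\Oo(\lambda^3)\;.
$$
Set $h(v)=\|\Pi_-v\|^2-\|\Pi_+v\|^2$. As $\psi$ and $\psi'$ are unit vectors, the right
hand side equals $2+h(\psi')-h(\psi)+\Oo(\lambda^3)$. Both values of $h$ are
$\Oo(\lambda^2)$, and $\EE\,h(\psi')=\EE\,h(\phi)$ by the invariance of $\nu_\lambda$.
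Therefore
\begin{equation}
\label{eq-cobound}
2\,\EE\,g_p(\Rr,\Psi)\;=\;\EE\,\bigl(h(\phi)-h(\psi)\bigr)+\Oo(\lambda^3)\;.
\end{equation}

{\it Step 3: the factor $e^{\lambda\Pp}$.} The vectors $e^{\lambda\Pp}\phi-\psi$ and
$e^{\lambda\Pp^*}\psi-\phi$ are $\Oo(\lambda)$. The first lies in the range of $\Psi$ and
the second is orthogonal to the hyperbolic columns of $\Phi$. As in \eqref{eq-xy}, we
conclude
$$
\Pi_-\psi=\Pi_-\phi+\lambda\,\Pi_-\Pp\phi+\Oo(\lambda^2)\;,\qquad
\Pi_+\psi=\Pi_+\phi-\lambda\,\Pi_+\Pp^*\phi+\Oo(\lambda^2)\;.
$$
Insert this into \eqref{eq-cobound} and recall that $\Pi_\pm\phi=\Oo(\lambda)$. The terms
linear in $\Pp$ have mean zero, as $\Pp$ is centered and independent of $\phi$. With the
RPP, this leaves
$$
2\,\EE\,g_p(\Rr,\Psi)\;=\;
\lambda^2\,\bigl\langle\,\|\Pi_+\Pp^*\phi\|^2-\|\Pi_-\Pp\phi\|^2\,\bigr\rangle
+\Oo(\lambda^3)\;.
$$
Finally, $\Pp^*=\Jj\Pp\Jj$ and $\Pi_+\Jj=\Jj\Pi_-$ give
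$\|\Pi_+\Pp^*\phi\|=\|\Pi_-\Pp\Jj\phi\|$. Hence the average vanishes by (S1).
\hfill $\Box$

\end{document}
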